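\documentclass[epj,final]{svjour}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Lense-Thirring precession between two horizons and constraints for $\Lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{The orbital Lense-Thirring precession is studied in the presence of the cosmological constant $\Lambda$, for arbitrary spin, eccentricity and inclination. We prove that for every bound timelike geodesic of a Kerr-de Sitter black hole with $\Lambda\ge0$, the line of nodes rotates faster than the cosmological horizon and slower than the event horizon. Both limits are sharp and independent of the rotation of the coordinates. The term $\Lambda J/3M$ used in earlier constraints is common to the node and to the two horizons, and cancels from their comparison. To first order in the spin, the remaining effect at fixed apsides has the opposite sign. The rate strictly decreases with $\Lambda$ whenever the pericentre is at least $7.5\,GM/c^2$, and this threshold is optimal. In the weak field the correction is $-(\Lambda J/3M)\mathcal F(e)$, with an explicit function $\mathcal F(e)\simeq6e^2$. The satellite constraints for $\Lambda$ are revised accordingly.}

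\maketitle

\section{Introduction}

The cosmological constant enters the field of an isolated mass through the Schwarzschild-de Sitter (SdS) metric, with
\begin{equation}\label{f}
g_{00}=f(r)=1-\frac{2GM}{c^2r}-\frac{\Lambda r^2}{3}.
\end{equation}
This metric underlies the $\Lambda$-gravity approach \cite{GS}, as well as the limits on $\Lambda$ from planets and binaries \cite{KHM,KKL,SJ,BWS}. If the mass has angular momentum $J$, the orbits around it also undergo the Lense-Thirring (LT) precession \cite{LT}. For semi-major axis $\tilde a$ and eccentricity $e$, Stepanian and Khlghatyan \cite{SK} gave the rate
\begin{equation}\label{old}
\frac{2GJ}{c^2\tilde a^3(1-e^2)^{3/2}}+\frac{\Lambda J}{3M},
\end{equation}
and derived limits on $\Lambda$ from the LAGEOS and LARES satellites. The same constant term had been found by Iorio and Ruggiero \cite{IR}. It also appears in the recent study of nearly circular equatorial orbits by Nozari et al. \cite{No}, who conclude that $\Lambda>0$ enhances the precession and that $\Lambda<0$ reverses it at large distances.

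In the strong field, exact expressions for the nodal frequency in Kerr-de Sitter spacetime are available in terms of hypergeometric and hyperelliptic functions \cite{Kr,Ha}. They give the rate orbit by orbit, but to our knowledge no inequality valid for all bound orbits has been obtained from them. For $\Lambda=0$, the forward dragging of the node was shown for spherical orbits of the extreme Kerr metric by Wilkins \cite{Wi}, and has been reported for generic orbits from an evaluation of the frequencies over the parameter space \cite{Hu}.

In what follows, we prove that the mean angular velocity $\Omega$ of the node of every bound orbit satisfies
\begin{equation}\label{main}
\Omega_c<\Omega<\Omega_+ ,
\end{equation}
where $\Omega_c$ and $\Omega_+$ are the angular velocities of the cosmological and event horizons. We also find the correction that replaces the last term of Eq.(\ref{old}). The non-rotating coordinates which we use are known from the theory of conserved charges \cite{HT,GPP}. We put $G=c=1$ and $\lambda=\Lambda/3$, except where $G$ and $c$ are displayed.

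\section{Frame dragging}\label{weak}

To first order in $a=J/M$, the Kerr-de Sitter metric in Boyer-Lindquist coordinates is
\begin{equation}\label{slow}
ds^2=f\,dt^2-\frac{dr^2}{f}-r^2d\theta^2-r^2\sin^2\theta\Big[d\phi-\Big(\frac{2J}{r^3}+\lambda a\Big)dt\Big]^2 .
\end{equation}
The constant $\lambda a$ is the last term of Eq.(\ref{old}). It survives for $M=0$ at fixed $a$, where the spacetime is de Sitter space and has no preferred axis. It is a rigid rotation of the coordinates, removed by
\begin{equation}\label{Phi}
\Phi=\phi-\lambda a\,t .
\end{equation}
All angular velocities below refer to $\Phi$. Matter receding through the cosmological horizon $r_c$ rotates asymptotically at the rate $2J/r_c^3\simeq2J\lambda^{3/2}$. If such matter is taken as the reference, this rate has to be subtracted. For the Earth and $\Lambda\simeq10^{-52}\,{\rm m}^{-2}$ it is about $5\times10^{-29}$ times $\lambda a$.

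For a particle of unit mass, with energy $E$ and axial angular momentum $L$, the mass shell condition is
\[
\frac{(E-2JL/r^3)^2}{f}-fp_r^2-\frac{j^2}{r^2}=1,\qquad j^2=p_\theta^2+\frac{L^2}{\sin^2\theta}.
\]
The term $j^2$ generates motion along a great circle. The first term rotates this circle about the axis at the rate $2J/r^3$ per unit $t$. Hence, to first order in $J$,
\begin{equation}\label{avg}
\Omega=2J\,\overline{r^{-3}},
\end{equation}
where the bar is the average in $t$ along the SdS orbit. For $J>0$ this is positive for both signs of $\Lambda$, so at this order the reversal found in \cite{No} is a property of the coordinate $\phi$. For a circular orbit of given radius, $\Omega$ does not depend on $\Lambda$ at all.

Now fix the apsides $6M<r_p<r_a$, and put
\[
S=r_p+r_a,\qquad \frac1{r_*}=\frac1{2M}-\frac1{r_p}-\frac1{r_a},
\]
so that $0<r_*<r_p$. The radial equation is
\[
r^3(dr/d\tau)^2=\lambda r^5-(1-E^2-\lambda j^2)r^3+2Mr^2-j^2(r-2M).
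\]
Comparing coefficients, we can write its right-hand side as
\begin{equation}\label{fac}
(r-r_p)(r_a-r)(r-r_*)\,[w_0-\lambda q(r)],\qquad
w_0=\frac{2M}{S+r_*},\quad q=\frac{r_pr_aS}{S+r_*}+\frac{r^2(r+S)}{r-r_*}.
\end{equation}
The orbit exists exactly when $w_0-\lambda q>0$ on $[r_p,r_a]$. Indeed, this condition gives $\lambda r_pr_aS<2M$, hence $j^2>0$, $f(r_p)>0$ and $E^2>0$.

The weight in Eq.(\ref{avg}) is $dt=E\,dr/(f|dr/d\tau|)$. Up to a constant, its logarithmic derivative with respect to $\lambda$ is
\[
\psi(r)=\frac{r^2}{f}+\frac{q}{2(w_0-\lambda q)} .
\]
Therefore
\begin{equation}\label{cov}
\frac{\partial\Omega}{\partial\lambda}=2J\Big(\overline{r^{-3}\psi}-\overline{r^{-3}}\;\overline{\psi}\Big).
\end{equation}
The first term of $\psi$ increases for $r>3M$, and the second increases with $q$. Further, $q'(r)>0$ is equivalent to
\begin{equation}\label{qq}
\frac{r}{r_*}>\frac{3r+2S}{2r+S},
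\end{equation}
whose left side increases and whose right side decreases with $r$. Let $r_p\ge15M/2$ and $\xi=r_p/r_a$. At $r=r_p$ the difference of the two sides is at least
\begin{equation}\label{xi}
\frac{11}{4}-\xi-\frac{5\xi+2}{3\xi+1}=\frac{3(1-\xi)(1+4\xi)}{4(3\xi+1)}>0 .
\end{equation}
Thus $\psi$ increases along the orbit while $r^{-3}$ decreases, and the covariance in Eq.(\ref{cov}) is negative.

Consequently, \emph{for $r_p\ge15M/2$ the LT rate is a strictly decreasing function of $\Lambda$ over the whole range in which the orbit exists}, namely $\lambda<\lambda_{\max}=w_0/q(r_a)$. As $\lambda\to\lambda_{\max}$ the apocentre becomes a double root. The time spent near it diverges, and $\Omega\to2J/r_a^3$.

The threshold cannot be lowered. If $r_a\le15M/2$, the same computation at $r=r_a$, with $\xi=r_a/r_p>1$, shows that $q$ decreases on the orbit. The double root then forms at the pericentre, and $\Omega$ tends to its supremum $2J/r_p^3$. The radius $15M/2$ is familiar as that of the last stable circular orbit to survive as $\Lambda M^2$ grows \cite{SH}.

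In the weak field, $M\ll r_p$ and $|\lambda|r_a^3\ll M$, we have $\psi=\tilde a(r^2+2\tilde ar)/2M+{\rm const}$, where $r_{a,p}=\tilde a(1\pm e)$. The Keplerian averages are
\[
\overline{r^{-3}}=\frac{(1-e^2)^{-3/2}}{\tilde a^{3}},\quad
\overline{r^{-2}}=\frac{(1-e^2)^{-1/2}}{\tilde a^{2}},\quad
\overline{r^{-1}}=\frac1{\tilde a},\quad
\overline r=\tilde a\Big(1+\frac{e^2}2\Big),\quad
\overline{r^2}=\tilde a^2\Big(1+\frac{3e^2}2\Big).
\]
Inserting them in Eq.(\ref{cov}) and keeping the leading order of each term, we obtain
\begin{equation}\label{new}
\Omega=\frac{2GJ}{c^2\tilde a^3(1-e^2)^{3/2}}-\frac{\Lambda J}{3M}\,\mathcal F(e),\qquad
\mathcal F(e)=\frac{2+9e^2}{2(1-e^2)^{3/2}}-1=6e^2+O(e^4).
\end{equation}
This replaces Eq.(\ref{old}). The repulsion keeps the particle longer near the apocentre, where the dragging is weakest.

\section{Strong field analysis}

We now make no expansion in the spin. The Kerr-de Sitter metric is
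\begin{equation}\label{KdS}
ds^2=\frac{\Delta}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big)^2-\frac{\rho^2}{\Delta}dr^2-\frac{\rho^2}{\Delta_\theta}d\theta^2-\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{y}{\Xi}d\phi\Big)^2,
\end{equation}
with
\[
u=r^2,\quad v=-a^2\cos^2\theta,\quad y=u+a^2,\quad \rho^2=u-v,
\]
\[
\Delta=y(1-\lambda u)-2Mr,\quad \Delta_\theta=1-\lambda v,\quad \Xi=1+\lambda a^2 .
\]
A subscript on $u$ or $y$ denotes the value at the corresponding radius. We take $M,a>0$ and $\lambda\ge0$. We assume a black hole, i.e. that $\Delta$ has positive roots $r_-\le r_+<r_c$, with $r_c=\infty$ for $\lambda=0$. In terms of $\Phi$, the horizons rotate at the rates
\begin{equation}\label{om}
\Omega_+=\omega(r_+),\qquad\Omega_c=\omega(r_c),\qquad \omega(r)=\frac{2Mar}{y^2}.
\end{equation}
At either horizon $\omega=a(1-\lambda u)/y$.

The geodesic equations separate \cite{Ca}. Let a dot denote $\rho^2d/d\tau$, the derivative in Mino time \cite{Mi}. Let $E$, $\ell=\Xi L$ and $K\ge0$ be the constants of motion, and define the cubic
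\[
F(s)=[E(s+a^2)-a\ell]^2-(s+a^2)(1-\lambda s)(s+K).
\]
With $P=Ey-a\ell$, the equations are
\begin{align}
\dot r^2&=R=P^2-\Delta(u+K)=F(u)+2Mr(u+K),\qquad a^2\sin^2\theta\,\dot\theta^2=-F(v),\label{geo1}\\
\dot t&=T+\Theta,\qquad T=\frac{yP}{\Delta},\qquad\Theta=\frac{a\ell-E(v+a^2)}{\Delta_\theta},\label{geo2}\\
\dot\Phi&=\frac{a(1-\lambda u)P}{\Delta}-aE+\frac{\ell}{\sin^2\theta}.\label{geo3}
\end{align}
Future-directed motion between the horizons has $P>0$.

By a bound orbit we mean one that oscillates between simple zeros of $R$, with $r_+<r_p<r_a<r_c$. We also include the stable spherical orbits, for which $R=R'=0$ and $R''<0$. The rate $\Omega$ is the long-time mean angular velocity of the ascending node. For equatorial orbits it is defined by the limit of small inclination.

Our main result is the following. \emph{For every such black hole and every bound orbit, $\Omega_c<\Omega<\Omega_+$. The ratio
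\begin{equation}\label{ratio}
\frac{\Omega-\Omega_c}{\Omega_+-\Omega_c}
\end{equation}
takes every value in $(0,1)$ as the black hole and the orbit vary.}

A rigid rotation of the coordinates shifts the three rates equally, and a rescaling of $t$ multiplies them equally. The ratio (\ref{ratio}) is therefore invariant. The proof occupies the next two sections. Until its last step we take $\lambda>0$ and $r_p<r_a$.

\section{Bound orbits}

We first describe the polar motion. The cubic $F$ has leading coefficient $\lambda$. It satisfies $F(-a^2)=a^2\ell^2\ge0$, $F(v)\le0$ along the orbit, and $F(u_a)<0$. Its roots are therefore real, with $s_1\le-a^2\le s_0\le0<u_a<s_2$. Put
\[
F(s)=-(s-s_0)H(s),\qquad H(s)=\lambda(s-s_1)(s_2-s),\qquad j=\sqrt{H(-a^2)},
\]
and define the inclination by $s_0=-a^2\sin^2i$. Evaluation at $s=-a^2$ gives $\ell^2=j^2\cos^2i$, and we choose $i\in[0,\pi]$ so that $\ell=j\cos i$. With
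\[
\alpha=a\cos i,\qquad b=a^2\sin^2i,\qquad x=j-\alpha E,
\]
the equation $F(s_0)=0$ becomes
\begin{equation}\label{K}
K=b+k,\qquad k=\frac{x^2}{1+\lambda b}.
\end{equation}
For $\alpha=0$ the same relation follows from $j^2=-F'(-a^2)=\Xi(K-a^2)$.

Next, $R\ge0$ at both horizons, while $R<0$ just outside $[r_p,r_a]$. So $R$ has four positive zeros,
\[
r_+\le r_3<r_p<r_a<r_4\le r_c .
\]
Its coefficients, from $r^6$ down to $r^0$, are $\lambda$, $0$, $-\kappa$, $2M$, $F'(0)$, $2MK$ and $F(0)\le0$, where $\kappa=1-E^2-\lambda(a^2+K)$. If $\kappa\le0$, there are at most three changes of sign, contrary to Descartes' rule. Hence $\kappa>0$, and
\begin{equation}\label{h}
E^2<1,\qquad H'(0)=\kappa+\lambda b>0,\qquad h\equiv H'(-a^2)=1-E^2+\lambda(a^2-k).
\end{equation}

The four zeros also limit the size of the orbit. As a function of $u$,
\[
R=F(u)+2Mu^{3/2}+2MKu^{1/2},
\]
and its third divided difference at $u_3,u_p,u_a,u_4$ vanishes. A third divided difference is an average of one sixth of the third derivative over convex combinations of the nodes. The third derivative of $u^{1/2}$ is positive, and that of $-u^{3/2}$ is positive and decreasing. We may therefore drop the term with $K$ and lower the nodes to $u_+,u_+,u_a,u_a$. For these nodes the divided difference of $-u^{3/2}$ equals $1/[2(r_++r_a)^3]$. This gives
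\begin{equation}\label{size}
\lambda\,(r_++r_a)^3<M .
\end{equation}

To use this inequality, put $\mu=(r_++r_-)/2$, $\Pi=r_+r_-\le\mu^2$ and $C=r_c(r_c+2\mu)$. Then
\begin{equation}\label{Del}
\Delta=\lambda\,(r^2-2\mu r+\Pi)\,\big[(r_c+\mu)^2-(r+\mu)^2\big].
\end{equation}
Comparison of coefficients gives
\[
1-\lambda a^2=\lambda(C+4\mu^2-\Pi),\qquad M=\lambda\mu(C+\Pi),\qquad a^2=\lambda\Pi C .
\]
Thus $\lambda C<1-\lambda a^2$ and $M\le\lambda\mu(r_c+\mu)^2$. Together with Eq.(\ref{size}), these relations show that on the orbit
\begin{equation}\label{three}
a<\mu<r,\qquad \Xi\Delta\le(r-\mu)^2,\qquad \mu(r_c+\mu)^2>(r+\mu)^3 .
\end{equation}
Differentiating Eq.(\ref{Del}) and using $\Pi\le\mu^2$ and the last inequality, we get
\begin{equation}\label{logD}
\frac{r}{2\Delta}\frac{d\Delta}{dr}\ge\frac{r}{r-\mu}-\frac{\mu}{r+\mu}=1+\frac{2\mu^2}{u-\mu^2}.
\end{equation}

Finally, we need a lower limit on the angular momentum. At the pericentre $R=0$ and $R'>0$. Taking the logarithmic derivative of $P^2/[\Delta(u+K)]$ there and using Eq.(\ref{logD}), we find
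\[
\frac{2Eu}{P}-\frac{u}{u+K}>1+\frac{2\mu^2}{u-\mu^2}.
\]
In particular $E>0$. With $P=E(u-A)$ and $A=\alpha j/E-a^2$, this reads
\begin{equation}\label{peri}
\frac{2A}{u-A}+\frac{K}{u+K}>\frac{2\mu^2}{u-\mu^2}.
\end{equation}
It follows that
\begin{equation}\label{AK}
2A+K\ge2\mu^2>2a^2 .
\end{equation}
Indeed, for $A\ge\mu^2$ this is immediate. For $0\le A<\mu^2$, the left side of Eq.(\ref{peri}) is at most $(2A+K)/(u-\mu^2)$. For $A<0$, its positivity forces $K>|A|$, so that it is at most $(2A+K)/(u+K)$. In both cases Eq.(\ref{AK}) follows.

Since $K\le b+x^2/E^2$, we have $2A+K\le j^2/E^2-a^2$. Therefore
\begin{equation}\label{jE}
j>\sqrt3\,aE .
\end{equation}
We also have $K\le b+x^2\le a^2+j^2-2\alpha jE$, so Eq.(\ref{AK}) gives $j^2+2\alpha j(1-E^2)/E>0$. For a retrograde orbit, $\alpha<0$, it gives in addition $k>3a^2$, and then $h<1-E^2$ by Eq.(\ref{h}). Consequently
\begin{equation}\label{retro}
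\frac{|\alpha|\,h}{2j}<\frac E4\qquad(\alpha<0).
\end{equation}

\section{Limits of the precession rate}

By Eq.(\ref{jE}), $H$ is positive on $[-a^2,u_a]$. We write the direction of the particle as the vector $(\cos\chi,\cos i\sin\chi,\sin i\sin\chi)$ rotated about the axis through an angle $\mathcal N$. Thus $\mathcal N$ is the longitude of the ascending node. Eq.(\ref{geo1}) gives $\dot\chi=\sqrt{H(v)}$, while $\dot\Phi=\dot{\mathcal N}+\dot\chi\cos i/\sin^2\theta$. Then Eq.(\ref{geo3}) yields the exact law
\begin{equation}\label{node}
\dot{\mathcal N}=\frac{a(1-\lambda u)P}{\Delta}-aE-a\alpha B=\omega T-a\alpha\Big(\frac jy+B\Big),\qquad
B=\frac{\sqrt{H(v)}-j}{v+a^2}.
\end{equation}
The function $\sqrt H$ is concave, and by Eq.(\ref{h}) it increases on $[-a^2,0]$. Hence
\begin{equation}\label{B}
0<B\le\frac h{2j}.
\end{equation}
We also note that
\begin{equation}\label{pos}
\dot t\ge P+\Theta>0 .
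\end{equation}
The first inequality holds because $\Delta\le y$. The second is clear for $\Theta\ge0$. For $\Theta<0$ it follows from $P+\Theta\ge P+\Delta_\theta\Theta=E\rho^2$.

Each term in $\dot{\mathcal N}$ and $\dot t$ is periodic in Mino time. With brackets denoting the averages in this time,
\[
\Omega=\langle\dot{\mathcal N}\rangle/\langle\dot t\rangle .
\]

\paragraph{The upper limit.}
Using $\Omega_+=a(1-\lambda u_+)/y_+$ and the first form of Eq.(\ref{node}), we have
\[
\Omega_+\dot t-\dot{\mathcal N}=\frac{a\Xi(u-u_+)}{y_+\Delta}P+\Omega_+\Theta+aE+a\alpha B .
\]
The function $\Delta-u$ decreases with $r$, so $\Delta\le u-u_+$. Since also $\Omega_+\le a/y_+$, the first two terms add up to at least $\Omega_+(P+\Theta)>0$. The last term is non-negative for $\alpha\ge0$. For $\alpha<0$ it exceeds $-aE/4$, by Eqs.(\ref{retro}) and (\ref{B}). Thus at every point of the orbit
\begin{equation}\label{upper}
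\Omega_+\dot t-\dot{\mathcal N}\ge\tfrac34\,aE .
\end{equation}

\paragraph{The lower limit.}
From the second form of Eq.(\ref{node}),
\begin{equation}\label{split}
\dot{\mathcal N}-\Omega_c\dot t=\omega T-\Omega_c\dot t-a\alpha\Big(\frac jy+B\Big).
\end{equation}
We compare each of the last two terms with $\omega T$.

For the first of them, $v+a^2\ge\alpha^2$ gives $\Theta\le a|x|$. Moreover, $P^2\ge\Delta k\ge\Delta x^2/\Xi$. Using Eq.(\ref{three}), we obtain
\[
\frac\Theta T\le\frac{a\sqrt{\Xi\Delta}}{y}\le\frac{\mu(r-\mu)}{u+\mu^2},\qquad
\frac{\Omega_c}{\omega}=\frac{r_c\,y^2}{r\,y_c^2}\le\frac{r_c(u+\mu^2)^2}{r(u_c+\mu^2)^2}.
\]
The last inequality of Eq.(\ref{three}) says that $r_c/\mu>(1+r/\mu)^{3/2}-1$. The right side is convex in $r$ and vanishes at $r=0$. Since $r>\mu$, this gives $r_c>\beta r$ with $\beta=2\sqrt2-1$. The function $r_c/(u_c+\mu^2)^2$ decreases for $r_c>\mu$. Hence, with $z=\mu^2/u<1$,
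\begin{equation}\label{est1}
\frac{\Omega_c\dot t}{\omega T}\le\frac{r_c(r+\mu)(u+\mu^2)}{(u_c+\mu^2)^2}\le\frac{2\beta(1+z)}{(\beta^2+z)^2}\le\frac{4\beta}{(\beta^2+1)^2}<0.388 .
\end{equation}
The third step holds because the function of $z$ increases for $z<\beta^2-2$, and $\beta^2>3$.

The last term of Eq.(\ref{split}) is non-negative for $\alpha\le0$. For prograde orbits we estimate it by a virial identity. Put $\sigma=u+b$ and $m=2Mr(u+K)/\sigma$, so that $\dot u^2=4u\sigma(m-H)$, where now $H=H(u)$. With a prime denoting $d/du$, the Mino time derivative of $\dot u/(2u\sigma)$ is
\[
(m-H)'-(m-H)\Big(\frac1u+\frac1\sigma\Big).
\]
Its average vanishes. Computing $m'$, we get
\begin{equation}\label{vir}
\Big\langle H\Big(\frac1u+\frac1\sigma\Big)-H'\Big\rangle=\langle mg\rangle,\qquad
g=\frac1{2u}+\frac2\sigma-\frac1{u+K}>0 .
\end{equation}
Now $H=j^2+hy-\lambda y^2$, so that $2H/y-H'=2j^2/y+h$. Since $H>0$ and $u,\sigma\le y$, Eqs.(\ref{B}) and (\ref{vir}) give
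\[
\Big\langle\frac jy+B\Big\rangle\le\frac{\langle mg\rangle}{2j}.
\]
On the other hand, $R\ge0$ gives $\omega T\ge a\sigma m/(yP)$. Thus, for either sign of $\alpha$,
\begin{equation}\label{theta}
a|\alpha|\Big\langle\frac jy+B\Big\rangle\le\langle\vartheta\,\omega T\rangle,\qquad
\vartheta=\frac{|\alpha|\,yPg}{2j\sigma}.
\end{equation}

For $\alpha>0$ put $\eta=\alpha E/j$ and $\zeta=\alpha^2/y$. Then $\eta<1/\sqrt3$ by Eq.(\ref{jE}), and $\zeta<1/2$. Also
\[
\alpha P/j=y(\eta-\zeta)>0,\qquad \sigma=y(1-\zeta).
\]
From $k\le x^2/E^2=\alpha^2(1/\eta-1)^2$ we get
\[
\frac{u+K}{y}\le1+\frac{\zeta(1-2\eta)}{\eta^2},\qquad\text{hence}\qquad
\frac{y}{u+K}\ge1-\frac{\zeta(1-2\eta)}{\eta^2}.
\]
Together with $y\le2u$, this gives
\[
\vartheta\le\frac{\eta-\zeta}{(1-\zeta)^2}+\frac{(\eta-\zeta)\,\zeta\,(1-2\eta)}{2(1-\zeta)\,\eta^2}.
\]
If $\eta\le1/2$, the first term is at most $\eta$ and the second at most $(1-2\eta)/4$, so $\vartheta\le1/2$. If $\eta>1/2$, the second term is negative. The first is at most $1/[4(1-\eta)]$, because
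\[
(1-\zeta)^2-4(1-\eta)(\eta-\zeta)=(2\eta-1-\zeta)^2 .
\]
In both cases
\begin{equation}\label{est2}
\vartheta\le\frac{1}{4(1-1/\sqrt3)}<0.592 .
\end{equation}
Averaging Eq.(\ref{split}) and using Eqs.(\ref{est1}), (\ref{theta}) and (\ref{est2}), we conclude that for all inclinations
\begin{equation}\label{lower}
\langle\dot{\mathcal N}\rangle-\Omega_c\langle\dot t\rangle\ge\tfrac1{50}\langle\omega T\rangle .
\end{equation}

\paragraph{Limiting cases and sharpness.}
Eqs.(\ref{upper}) and (\ref{lower}) prove Eq.(\ref{main}) for $\lambda>0$ and $r_p<r_a$. The remaining cases follow by continuity at fixed $a,E,\ell,K$.

An eccentric Kerr orbit persists for small $\lambda>0$. Its radial zeros are simple, and $F(v)\le0$ is preserved because $v\le0\le v+K$. A stable spherical orbit becomes an eccentric one when $M$ is slightly increased, which leaves $F$ unchanged. In both limits $H(v)\ge j^2>3a^2E^2$, so the polar motion stays regular and the averages converge. The right sides of Eqs.(\ref{upper}) and (\ref{lower}) remain positive, so Eq.(\ref{main}) remains strict.

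For $\lambda=0$ and $a=M$, the prograde circular equatorial orbits are stable at all $r>M$ \cite{BPT}. With $w=\sqrt{M/r}$, their azimuthal and vertical frequencies \cite{BPT,Ka} give for the ratio (\ref{ratio})
\[
\frac{2w^3}{1+w^3}\Big(1-\sqrt{1-4w^3+3w^4}\Big).
\]
This tends to $0$ as $w\to0$ and to $1$ as $w\to1$, so it takes all the values in between. These orbits are limits of orbits with $\lambda>0$, so neither bound can be improved for the class $\Lambda>0$ either. This completes the proof.

The same estimates extend Eq.(\ref{avg}) to finite spin with an explicit error. Using $g\le5/(2u)$ and $\sigma\ge u$ in Eq.(\ref{theta}), we have
\begin{equation}\label{err}
\Omega=(1-\varepsilon)\frac{\langle\omega T\rangle}{\langle T+\Theta\rangle},\qquad
|\varepsilon|\le\frac{5a|\cos i|}{4j}\max_{\rm orbit}\frac{yP}{r^4},\qquad |\Theta|\le a^2+aj ,
\end{equation}
where $\varepsilon$ has the sign of $\cos i$. The two error bounds do not contain $\Lambda$. For a distant orbit $yP/r^4\simeq E<1$, so $\Omega$ is the time average of $\omega(r)$ up to small relative errors.

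\section{Constraints for $\Lambda$}

For a weak-field orbit, the existence limit found in Sect.~\ref{weak} becomes
\begin{equation}\label{Lmax}
\Lambda<\Lambda_{\max}=\frac{3GM}{4c^2\tilde a^3(1+e)}.
\end{equation}
As $\Lambda$ grows from $0$ to $\Lambda_{\max}$ at fixed apsides, the LT rate decreases monotonically to $2GJ/(c^2r_a^3)$. Its fractional change is therefore less than
\begin{equation}\label{dmax}
\delta_{\max}=1-\Big(\frac{1-e}{1+e}\Big)^{3/2}<3e ,
\end{equation}
and every smaller positive value corresponds to exactly one $\Lambda$. Table \ref{tab1} gives these quantities for the orbits and accuracies adopted in \cite{SK}.

\begin{table}
\caption{}\label{tab1}
\centering
\begin{tabular}{|l||c|c|c|c|c|}
\hline
\multicolumn{6}{|c|}{Largest effect of $\Lambda\ge0$ on the LT rate at fixed apsides}\\
\hline
Satellite & $e$ & accuracy & $\mathcal F(e)$ & $\delta_{\max}$ & $\Lambda_{\max}$ (m$^{-2}$)\\
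\hline
LAGEOS-1 & 0.004456 & 0.200 & $1.2\times10^{-4}$ & 0.0133 & $1.8\times10^{-24}$\\
\hline
LAGEOS-2 & 0.013730 & 0.200 & $1.1\times10^{-3}$ & 0.0404 & $1.8\times10^{-24}$\\
\hline
LARES & 0.000800 & 0.050 & $3.8\times10^{-6}$ & 0.0024 & $6.9\times10^{-24}$\\
\hline
LARES 2 & 0.002500 & 0.002 & $3.8\times10^{-5}$ & 0.0075 & $1.8\times10^{-24}$\\
\hline
\end{tabular}
\end{table}

For the first three satellites $\delta_{\max}$ is smaller than the error, so their LT rates exclude no positive $\Lambda$ compatible with the existence of the orbit. The node limits of \cite{SK}, including the value $10^{-33}\,{\rm m}^{-2}$, and the LAGEOS limit of \cite{IR} rest on the constant $\lambda a$, and do not survive its removal. One may also fix the orbital frequency $n$ instead of the radius. For a circular orbit $n^2=M/r^3-\lambda$, so that $\Omega=2J(n^2+\lambda)/M$. The dependence on $\Lambda$ then enters only through Kepler's third law.

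Stronger limits come from the existence of wide orbits. For a black hole of any spin and an orbit of any inclination, Eq.(\ref{size}) gives
\[
\Lambda<\frac{3GM}{c^2(r_++r_a)^3},
\]
which sharpens the familiar static or turnaround radius \cite{SH,PT}.

The usual turnaround argument also gives a numerical estimate, which unlike the results above rests on an astrophysical assumption. For a comet seen near perihelion one measures the energy $-GM/2a_0$. Neglecting terms of relative order $r_p/r_a$, at the aphelion
\[
\frac{GM}{2a_0}=\frac{GM}{r_a}+\frac{\Lambda c^2r_a^2}{6}\ge\frac32\Big(\frac{G^2M^2\Lambda c^2}{3}\Big)^{1/3},\qquad\text{i.e.}\qquad \Lambda\le\frac{GM}{9c^2a_0^3}.
\]
Suppose that the comets of the Oort spike \cite{Oo}, with $a_0\simeq2.5\times10^4$ AU, are bound to the Sun, and neglect the Galactic tide. Then $\Lambda\lesssim3\times10^{-45}\,{\rm m}^{-2}$. This is five orders of magnitude below the tightest limit in \cite{SK}, although still far above the cosmological value.

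\section{Conclusion}

We have shown that the node of every bound orbit around a Kerr-de Sitter black hole with $\Lambda\ge0$ rotates at a rate strictly between those of the two horizons. The result holds for all spins, eccentricities and inclinations, is independent of the frame, and is sharp. For $\Lambda=0$ it gives $0<\Omega<\Omega_+$ for all bound Kerr orbits.

The term $\Lambda J/3M$ describes the rotation of the Boyer-Lindquist coordinates. At fixed apsides it is replaced by $-(\Lambda J/3M)\mathcal F(e)$. For pericentres of at least $7.5\,GM/c^2$, the decrease of the rate with $\Lambda$ persists up to the disappearance of the orbit. This monotonicity, and the positivity of the rate for $\Lambda<0$, have been established only to first order in the spin. Whether $0<\Omega<\Omega_+$ holds for all bound orbits of rapidly rotating anti-de Sitter black holes is not settled here.

\end{document}
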